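\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{tvrz}{Proposition}[section]
\newtheorem{lemma}[tvrz]{Lemma}
\newtheorem{theorem}[tvrz]{Theorem}
\theoremstyle{definition}
\newtheorem{definice}[tvrz]{Definition}
\newtheorem{example}[tvrz]{Example}
\theoremstyle{remark}
\newtheorem{rem}[tvrz]{Remark}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\M{\mathcal{M}} \def\cN{\mathcal{N}} \def\cS{\mathcal{S}}
\def\Y{\mathcal{Y}} \def\W{\mathcal{W}} \def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}} \def\I{\mathcal{I}} \def\K{\mathcal{K}}
\def\J{\mathcal{J}} \def\G{\mathcal{G}} \def\D{\mathcal{D}}
\def\cL{\mathcal{L}} \def\C{\mathcal{C}} \def\fm{\mathfrak{m}}
\def\gMan{\mathbf{gMan}^{\infty}}
\newcommand\ul[1]{\underline{#1}}
\DeclareMathOperator{\gdim}{gdim}

\begin{document}
\begin{center}
{\Large \bf Fiber Products and Limits of Graded Manifolds}\\[0.4cm]
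Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two transversal maps of $\Z$-graded manifolds have a fiber product. We replace transversality by conditions which are both necessary and sufficient. In contrast with ordinary manifolds, a categorical fiber product is always a clean intersection. Its existence is decided by the topology of the spaces of solutions in Grassmann algebras: the real solutions must form a topological manifold, and the other spaces must have the right dimension. If the underlying maps are real analytic, local equidimensionality alone suffices.

The main tool is an asymptotic formula for the dimension of these spaces, with a sharp exponent in the error term. We also characterize limit cones over arbitrary small diagrams, and we find all sets of degrees for which fiber products are forced to be clean.
\end{abstract}

\tableofcontents

\section*{Introduction}
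\addcontentsline{toc}{section}{Introduction}
Many objects of graded geometry are given by equations. Constraint surfaces, stabilizers of group actions and intersections of submanifolds are all fiber products, and one needs to know whether they are again graded manifolds. We work with $\Z$-graded manifolds, with coordinates of both signs, as defined by Vysok\'y \cite{Vys}; see also \cite{KS}.

The theory in \cite{Vys} culminates in two theorems on this question. The first one identifies closed embedded submanifolds with sheaves of regular ideals. The second one constructs inverse images, and hence fiber products, for transversal maps. Transversality has to hold in every degree, so a single equation of a degree in which there is no unknown already violates it. It is still the hypothesis used in recent work, see e.g.\ \cite[Proposition B.18]{She}. In supergeometry, further sufficient conditions come from constant rank theorems, see \cite{Lei}, \cite[Proposition 4.14]{AHW} and \cite[Theorem 4.6]{CKP}. We are not aware of an earlier necessary and sufficient condition for the existence of a fiber product of graded manifolds.

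Ordinary manifolds behave badly in this respect. The equation $t^{2} = 0$ has a pullback, the point, whose tangent space is smaller than the solution space of the linearized equation. By a theorem of Joris \cite{Jor}, the map $t \mapsto (t^{2},t^{3})$ is a pullback for the equation $y^{2} = x^{3}$, although it is not an immersion. In the same spirit, \cite{Vys} distinguishes submanifolds which intersect well from those which intersect cleanly. We shall see that none of this happens in the graded category.

Let $\Lambda_{n}$ be the Grassmann algebra with $n$ generators of degree $1$ and $n$ generators of degree $-1$. The $\Lambda_{n}$-points of a graded manifold of graded dimension $d = (d_{j})_{j \in \Z}$ form a manifold of dimension
\begin{equation} \label{eq_Dn}
D_{n}(d) := \sum_{j \in \Z} d_{j} \binom{2n}{n+j}.
\end{equation}
Any two graded smooth maps $\phi: \cN \rightarrow \M$ and $\psi: \cS \rightarrow \M$ define topological spaces $Z_{n} := \cN(\Lambda_{n}) \times_{\M(\Lambda_{n})} \cS(\Lambda_{n})$. Our main results, Theorems \ref{thm_main} and \ref{thm_fiber}, contain the following statement:

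\medskip
\textit{The maps $\phi$ and $\psi$ have a fiber product, if and only if they intersect cleanly. This happens if and only if $Z_{0}$ is a topological manifold and each of its components has a graded dimension $d$, such that the local dimension of $Z_{n}$ along this component is $D_{n}(d)$ for infinitely many $n$.}
\medskip

The last condition mentions no smooth structure, rank or tangent space. Behind it is a dimension formula, Theorem \ref{thm_dimension}. Let the linearized equations at $x \in Z_{0}$ leave $e_{j}$ unknowns of degree $j$ free, and let the remaining equations vanish to a finite order $k$. Then the fiber of $Z_{n}$ over $x$ has dimension
\[
D_{n}(e) - e_{0} - \rho_{k}^{\,2n + O(\sqrt{n})}, \qquad \rho_{k} := \frac{k+1}{k^{k/(k+1)}} < 2.
\]

Let us name the ideas we borrow. Grassmann points are a classical tool of supergeometry \cite{Sch}. Our local model is the usual Lyapunov--Schmidt reduction, and the criterion using vector fields is a smooth graded version of a classical one for analytic spaces \cite{Ros}. In algebraic geometry, Ishii \cite{Ish} detects smoothness by jet schemes. Musta\c{t}\u{a} \cite{Mus} bounds the dimension of spaces of points in local algebras by the embedding dimension, and finds obstructions to the pure-dimensionality of iterated jet schemes. This is the closest precedent for our equidimensionality criterion. The splitting of monomials into short and long ones comes from the polynomial method for cap sets \cite{CLP,EG}. The comparison of a codimension with slice rank and subrank is due, for multilinear equations, to Kopparty, Moshkovitz and Zuiddam \cite{KMZ}. The sharpness of $\rho_{k}$ rests on a theorem of Lov\'asz and Sauermann \cite{LS}.

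Let us describe the individual sections.
\begin{itemize}
\item In Section \ref{sec_equations}, we encode equations by sheaves of ideals and reduce them locally to equations with no linear part.
\item Section \ref{sec_grassmann} studies solutions in Grassmann algebras and gives the dimension formula.
\item In Section \ref{sec_existence}, we characterize the sheaves of ideals whose solutions are represented by a graded manifold. We apply this to fiber products, and show by examples that the conditions cannot be relaxed.
\item Section \ref{sec_limits} treats arbitrary small diagrams and categories with a restricted set of degrees.
\end{itemize}
Two longer arguments are placed in the appendix. Neither is needed for Section \ref{sec_existence}.

\section{Equations on graded manifolds} \label{sec_equations}
\subsection{Conventions and tools}
We keep the notation of \cite{Vys}. The underlying manifold of $\Y$ is $Y$, the underlying map of $\phi$ is $\ul{\phi}$, and the category of graded manifolds is $\gMan$. A \textbf{graded dimension} is a sequence $(d_{j})_{j \in \Z}$ of non-negative integers with a finite sum, where $d_{j}$ counts the coordinates of degree $j$. Functions and tangent vectors are homogeneous. Graded and topological manifolds may be empty and their components may have different dimensions, but see Remark \ref{rem_pure}.

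Let $\fm_{x}$ be the ideal of germs vanishing at $x$. The \textbf{order} of a germ $f$ is the supremum of all $k$ with $f \in \fm_{x}^{k}$. By the graded Hadamard lemma, this is the order of its Taylor series in all coordinates centered at $x$. Germs of infinite order are called \textbf{flat}. We use the following known facts.
\begin{enumerate}[(T1)]
\item A map into a graded domain is the same as a tuple of functions which have the degrees of the coordinates and whose bodies map into the domain. Other functions are pulled back by Taylor expansion. A function which is flat at every point is zero. See \cite[Subsections 3.1--3.3]{Vys}.
\item A map with an invertible differential at a point is a graded diffeomorphism near that point. If this holds at all points and the underlying map is bijective, it is a graded diffeomorphism. An immersion locally has a left inverse, so its pullback is surjective on germs. See \cite[Subsection 4.3]{Vys}.
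\item A sheaf of ideals is \textbf{regular}, if near every common zero $x$ of its sections it is generated by functions with independent differentials at $x$. These sheaves are precisely the kernels $\J_{\cP}$ of restrictions to closed embedded submanifolds $\cP$. For a coordinate slice $\{y^{K} = 0\}$, the kernel is generated by the $y^{K}$. The points and the tangent vectors of $\cP$ are those annihilating $\J_{\cP}$. A map factors through $\cP$, necessarily uniquely, iff it annihilates $\J_{\cP}$. See \cite[Subsections 7.3--7.5]{Vys}.
\item The covering dimension $\dim$ of separable metrizable spaces is monotone. The dimension of a countable union of closed subsets is the supremum of their dimensions. A subset of an $N$-manifold has dimension $N$, iff it has an interior point. See \cite[Chapters III--V]{HW}.
\end{enumerate}
The \textbf{local dimension} $\dim_{a} X$ is the least dimension of a neighborhood of $a$ in $X$. We call $X$ \textbf{locally equidimensional}, if $a \mapsto \dim_{a} X$ is locally constant.

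\subsection{Solutions and zero loci}
Let $\I \subseteq \C^{\infty}_{\Y}$ be an arbitrary sheaf of ideals. Define
\[
Z_{0} := \{ x \in Y \; | \; \I_{x} \subseteq \fm_{x} \}, \qquad T_{x}Z := \{ v \in T_{x}\Y \; | \; v(\I_{x}) = 0 \} \text{ for } x \in Z_{0}.
\]
Let $e(x)$ be the graded dimension given by $e_{j}(x) := \dim (T_{x}Z)_{-j}$.

\begin{definice}
A \textbf{solution} of $\I$ is a graded smooth map $\iota: \cP \rightarrow \Y$ with $\iota^{\ast}(\I) = 0$. It is a \textbf{zero locus} of $\I$, if every solution factors through it uniquely. It is \textbf{clean}, if $\ul{\iota}$ is a bijection onto $Z_{0}$ and each $T_{p}\iota$ is an isomorphism onto $T_{\ul{\iota}(p)}Z$.
\end{definice}
Every solution maps points into $Z_{0}$ and tangent vectors into the spaces $T_{x}Z$. A zero locus is not assumed to be immersed.

\begin{example} \label{ex_ideal}
Let $\phi: \cN \rightarrow \M$ and $\psi: \cS \rightarrow \M$ be graded smooth maps. On $\Y := \cN \times \cS$, let $\I_{\phi,\psi}$ be generated by the pullback of the ideal of the diagonal along $\phi \times \psi$. If $(u^{K})$ are local coordinates on $\M$, it is generated near the corresponding points of $Z_{0}$ by the finitely many functions
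\begin{equation} \label{eq_generators}
F^{K} := \phi^{\ast}(u^{K}) - \psi^{\ast}(u^{K}),
\end{equation}
where we suppress the projections. By (T3), solutions are commutative squares, so a zero locus is the same as a pullback in $\gMan$. One has $Z_{0} = N \times_{M} S$ and
\begin{equation} \label{eq_tangent}
T_{(p,s)}Z = \{ (v,v') \in T_{p}\cN \oplus T_{s}\cS \; | \; (T_{p}\phi)(v) = (T_{s}\psi)(v') \}.
\end{equation}
We say that $\phi$ and $\psi$ \textbf{intersect cleanly}, if $\I_{\phi,\psi}$ has a clean solution.

More generally, consider a diagram with finitely many objects $\D_{i}$ and any set of arrows. On $\prod_{i} \D_{i}$, each arrow $\chi: \D_{i} \rightarrow \D_{j}$ gives the pullback of the ideal of the diagonal along $(\chi \circ \pi_{i}, \pi_{j})$. A limit of the diagram is the same as a zero locus of the sheaf of ideals generated by all these pullbacks.
\end{example}

\subsection{Local models}
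Let $x \in Z_{0}$. Choose germs $y^{K} \in \I_{x}$ whose differentials at $x$ form a basis of the annihilator of $T_{x}Z$. By (T2), they can be completed to coordinates $(w^{A},y^{K})$ centered at $x$, on a coordinate cube $U$ such that $y^{K} \in \I(U)$. Let $\W$ be the slice $\{y^{K} = 0\}$. Let $\K \subseteq \C^{\infty}_{\W}$ be the sheaf of ideals whose stalks consist of the restrictions of germs in $\I$. We call $(\W,\K)$ a \textbf{local model} at $x$, and we write $\partial_{A} := \partial / \partial w^{A}$.

By (T3), the solutions of $\I$ with values in $U$ are exactly the solutions of $\K$. Since $T_{x}\W = T_{x}Z$, one has $\gdim(\W) = e(x)$, and all germs in $\K_{x}$ have order at least $2$.

\begin{definice}
The \textbf{order of the first obstruction} $k(x) \in \{2,3,\dots,\infty\}$ is the least order of a germ in $\K_{x}$.
\end{definice}
This number does not depend on the local model. Indeed, it is the least $k$ for which $\C^{\infty}_{\Y,x} / (\I_{x} + \fm_{x}^{k+1})$ has a smaller total dimension than the space of polynomials of polynomial degree at most $k$ in variables counted by $e(x)$.

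\begin{tvrz} \label{tvrz_clean}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\I$ is regular.
\item $\I$ has a clean solution.
\item For each $x \in Z_{0}$ and some (equivalently, every) local model at $x$, the sheaf $\K$ vanishes on a neighborhood of $x$.
\end{enumerate}
In this case, every clean solution is a closed embedded submanifold and a zero locus of $\I$.
\end{tvrz}
\begin{proof}
$(i) \Rightarrow (ii)$ is a part of (T3). Let $\iota$ be a clean solution, let $\ul{\iota}(p) = x$, and take any local model at $x$. Near $p$, $\iota$ factors through $\W$ by a map with an invertible differential. By (T2), this map is a graded diffeomorphism of a neighborhood of $p$ onto a neighborhood of $x$. It annihilates $\K$, which proves $(iii)$. If $\K$ vanishes near $x$, then the $y^{K}$ generate $\I$ near $x$ by (T3). Hence $(iii) \Rightarrow (i)$.

Finally, a clean solution factors through the submanifold with ideal $\I$ by a bijective local graded diffeomorphism. It remains to use (T2) and (T3).
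\end{proof}

\section{Grassmann points} \label{sec_grassmann}
\subsection{Definition and basic properties}
Let $\G_{n} := \R^{n}[1] \times \R^{n}[-1]$. Its algebra of functions $\Lambda_{n}$ has anticommuting generators $\theta_{1},\dots,\theta_{n}$ of degree $1$ and $\eta_{1},\dots,\eta_{n}$ of degree $-1$. A \textbf{monomial} of $\Lambda_{n}$ is a product of distinct generators, and its \textbf{length} is their number. Vandermonde's identity gives $\dim (\Lambda_{n})_{j} = \binom{2n}{n+j}$.

A \textbf{$\Lambda_{n}$-point} of $\Y$ is a graded smooth map $a: \G_{n} \rightarrow \Y$. The image of $\ul{a}$ is its \textbf{base point} $x$. For a germ $f$ at $x$, write $f(a) := a^{\ast}(f)$. In local coordinates $(w^{A})$, the point $a$ is by (T1) a tuple of elements $a^{A} \in (\Lambda_{n})_{|w^{A}|}$. One obtains $f(a)$ by substituting their nilpotent parts into the Taylor series of $f$ at $x$. Thus $f(a)$ is smooth in $a$ and polynomial for a fixed base point. Its differential at $a$ is
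\begin{equation} \label{eq_differential}
b \mapsto \sum_{A} b^{A} \cdot (\partial_{A}f)(a).
\end{equation}
In particular, the $\Lambda_{n}$-points form a smooth manifold $\Y(\Lambda_{n})$ of dimension $D_{n}(\gdim \Y)$.

Let $Z_{n} \subseteq \Y(\Lambda_{n})$ be the closed subspace of solutions of $\I$, and let $Z_{n,x}$ consist of those with base point $x$. For $n = 0$, we recover $Z_{0}$. The inclusions $\Lambda_{m} \subseteq \Lambda_{n}$ give embeddings $Z_{0} \subseteq Z_{m} \subseteq Z_{n}$. For a local model at $x$, one has
\[
\W(\Lambda_{n}) = W \times V_{n}, \qquad \dim V_{n} = D_{n}(e(x)) - e_{0}(x),
\]
where $V_{n}$ is the vector space of tuples with no constant terms. For each $x' \in Z_{0} \cap U$, we view $Z_{n,x'}$ as a real algebraic subset of $V_{n}$.

\begin{lemma} \label{lem_tangent}
Let $\mu \in \Lambda_{n}$ be a non-constant monomial of degree $j$. For $v \in (T_{p}\cP)_{-j}$, the formula $f \mapsto f(p) + v(f)\mu$ defines a $\Lambda_{n}$-point $[p,v]$ of $\cP$. For any $\iota: \cP \rightarrow \Y$, the following holds:
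\begin{enumerate}[(i)]
\item One has $\iota \circ [p,v] = [\ul{\iota}(p), (T_{p}\iota)(v)]$.
\item Let $\beta \in \cP(\Lambda_{n})$ have base point $p$. If $\iota$ is an immersion at $p$ and $\iota \circ \beta = [x,v']$, then $v'$ lies in the image of $T_{p}\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mu^{2} = 0$, a map $f \mapsto f(p) + v(f)\mu$ is a graded algebra morphism, iff $v$ is a tangent vector of degree $-j$. The claim $(i)$ is immediate. In $(ii)$, $\iota^{\ast}$ is surjective on germs, so $\beta^{\ast}$ takes values in the subalgebra $\R \oplus \R\mu$. Hence $\beta = [p,v]$ for some $v$, and $(i)$ applies.
\end{proof}

\begin{lemma} \label{lem_scaling}
The space $Z_{n,x}$ is connected, and $\dim Z_{n,x} \leq \dim_{x} Z_{n} \leq D_{n}(e(x))$.
\end{lemma}
\begin{proof}
Multiplication of all generators by $t \in \R$ is an endomorphism of $\Lambda_{n}$, so it acts on $Z_{n,x}$. It does so by a homeomorphism if $t \neq 0$, and it contracts $Z_{n,x}$ to $x$ as $t \rightarrow 0$. Every compact subset of $Z_{n,x}$ thus embeds into every neighborhood of $x$, and (T4) gives the first inequality. The second one holds since $Z_{n}$ lies in $\W(\Lambda_{n})$ near $x$.
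\end{proof}

Relabel the generators as $\zeta_{1},\dots,\zeta_{2n}$. For an element or a tuple $a$, let $a_{(i)}$ be the sum of its terms whose last generator is $\zeta_{i}$. Let $a_{<i}$ be obtained from $a$ by setting $\zeta_{i}, \dots, \zeta_{2n}$ to zero. With respect to this decomposition, all equations become triangular and linear.

\begin{lemma} \label{lem_triangular}
For every $\Lambda_{n}$-point $a$ and every germ $f$ at its base point, one has
\begin{equation} \label{eq_triangular}
f(a)_{(i)} = f(a_{<i+1}) - f(a_{<i}) = \sum_{A} a^{A}_{(i)} \cdot (\partial_{A}f)(a_{<i}).
\end{equation}
\end{lemma}
\begin{proof}
Setting generators to zero is an algebra morphism, which gives the first equality. The second one is the Taylor expansion in $a_{(i)} = a_{<i+1} - a_{<i}$. Its higher terms vanish, since $\zeta_{i}^{2} = 0$.
\end{proof}

\begin{lemma} \label{lem_detect}
Let $f$ be a germ at $x$ of a finite order $k \geq 1$, and let $(w^{A})$ be coordinates centered at $x$. There are indices $A_{1},\dots,A_{k}$, a number $\kappa \neq 0$, and non-constant monomials $\mu_{1},\dots,\mu_{k}$ in some $\Lambda_{m}$ with a non-zero product, having the following property. For all $n \geq m$ and all $c_{1},\dots,c_{k}$ of degree zero in $\Lambda_{n}$ or in its complexification,
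\begin{equation} \label{eq_detect}
a^{A} := \sum_{i: \, A_{i} = A} \mu_{i} c_{i} \quad \text{satisfies} \quad f(a) = \kappa \, \mu_{1} \cdots \mu_{k} \, c_{1} \cdots c_{k}.
\end{equation}
In particular, a germ which vanishes on all $\Lambda_{n}$-points over $x$ for infinitely many $n$ is flat.
\end{lemma}
\begin{proof}
Choose a non-zero term, proportional to $w^{A_{1}} \cdots w^{A_{k}}$, of the Taylor series of $f$. Choose non-constant monomials $\mu_{i}$ of degrees $|w^{A_{i}}|$ in disjoint sets of generators. When $f(a)$ is expanded, only the products containing each $\mu_{i}$ at most once survive. All terms of the series have at least $k$ factors, so only the chosen term contributes. A repeated variable in it is even, so its contributions add up. The number $\kappa$ is its coefficient times the factorials of the multiplicities. For the last claim, take $c_{i} = 1$.
\end{proof}

\subsection{The dimension formula}
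For $x \in Z_{0}$, define the \textbf{defect} $\delta_{n}(x) := D_{n}(e(x)) - e_{0}(x) - \dim Z_{n,x}$. This is the codimension of $Z_{n,x}$ in $V_{n}$. The number $\rho_{k}$ from the introduction equals $2^{h(1/(k+1))}$, where $h$ is the binary entropy. Hence it strictly decreases from $\rho_{2} = 1.889\ldots$ towards $1$.

\begin{theorem}[\textbf{Dimension formula}] \label{thm_dimension}
Let $\I$ be any sheaf of ideals and let $x \in Z_{0}$. If $k(x) = \infty$, then $\delta_{n}(x) = 0$ for all $n$. If $k := k(x)$ is finite, there is $C > 0$ such that for all large $n$, one has
\begin{equation} \label{eq_defect}
\rho_{k}^{\,2n - C\sqrt{n}} \leq \delta_{n}(x) \leq C \rho_{k}^{\,2n}.
\end{equation}
\end{theorem}
\begin{proof}
The first claim is clear. The lower bound is proved in Appendix \ref{ap_lower}. Let us prove the upper one.

Fix a local model at $x$. The ring of all formal power series in the $w^{A}$, homogeneous or not, is a finite module over the ring of series in the even variables. It is thus Noetherian. Choose $f_{1},\dots,f_{r} \in \K_{x}$ whose Taylor series generate the same ideal as those of all germs in $\K_{x}$. For every $n$, the set $Z_{n,x}$ is the zero set of $F := (f_{1},\dots,f_{r})$ on $V_{n}$.

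Let $B \subseteq V_{n}$ consist of the tuples containing only monomials of length greater than $2n/(k+1)$. Let $B'$ be the space of $r$-tuples of linear combinations of monomials of length greater than $2nk/(k+1)$. Each $f_{s}$ has order at least $k$, so $F(B) \subseteq B'$. Write $B = \bigoplus_{i} B_{i}$ and $B' = \bigoplus_{i} B'_{i}$ according to the last generator. By (\ref{eq_triangular}), one has
\[
F(a)_{(i)} = L_{i}(a_{<i}) \, a_{(i)} \quad \text{for } a \in B,
\]
where $L_{i}(a_{<i}): B_{i} \rightarrow B'_{i}$ is a linear map depending polynomially on $a_{<i}$.

We construct non-empty submanifolds $X_{i} \subseteq B_{1} \oplus \dots \oplus B_{i}$ on which $F$ vanishes. Let $X_{0} := \{0\}$. Over the open subset of $X_{i-1}$ where the rank of $L_{i}$ attains its largest value, the kernels of $L_{i}$ form a vector bundle. Let $X_{i}$ be its total space. Then $\dim X_{i} \geq \dim X_{i-1} + \dim B_{i} - \dim B'_{i}$. As $X_{2n} \subseteq Z_{n,x}$, we get
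\[
\delta_{n}(x) \leq (\dim V_{n} - \dim B) + \dim B' \leq \Big( \sum_{j} e_{j}(x) + r \Big) \sum_{\ell \leq 2n/(k+1)} \binom{2n}{\ell},
\]
where the monomials in $B'$ were counted by their complements. Finally,
\[
\sum_{\ell \leq 2n/(k+1)} \binom{2n}{\ell} \leq k^{2n/(k+1)} \sum_{\ell=0}^{2n} \binom{2n}{\ell} k^{-\ell} = \rho_{k}^{\,2n}. \qedhere
\]
\end{proof}

Together with Lemma \ref{lem_scaling}, the upper bound shows that at each fixed $x \in Z_{0}$, one has
\begin{equation} \label{eq_localdim}
\dim_{x} Z_{n} = D_{n}(e(x)) - O(\rho_{2}^{\,2n}).
\end{equation}
The error is much smaller than the gap between two different sequences of the form (\ref{eq_Dn}).

\begin{lemma} \label{lem_binomial}
Let $d$ and $e$ be graded dimensions and let $C > 0$. If $|D_{n}(d) - D_{n}(e)| \leq C \rho_{2}^{\,2n}$ for infinitely many $n$, then $D_{n}(d) = D_{n}(e)$ for all $n$.
\end{lemma}
\begin{proof}
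For all $n \geq 0$, one has
\[
\binom{2n}{n+j} = \binom{2n}{n} \prod_{i=1}^{|j|} \frac{n-i+1}{n+i}.
\]
Hence $D_{n}(d) - D_{n}(e) = \binom{2n}{n} R(n)$ for a rational function $R$. If $R \neq 0$, its absolute value is at least $4^{n} n^{-O(1)}$ for all large $n$. This is impossible, as $\rho_{2}^{2} < 4$.
\end{proof}

\section{Existence of fiber products} \label{sec_existence}
\subsection{Characterization of zero loci}
\begin{theorem}[\textbf{Zero locus theorem}] \label{thm_main}
For any sheaf of ideals $\I$ on a graded manifold, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\I$ has a zero locus.
\item $\I$ is regular, or equivalently, it has a clean solution.
\item $Z_{0}$ is a topological manifold. For each of its components $\Omega$, there is a graded dimension $d$, such that every $x \in \Omega$ satisfies $\dim_{x} Z_{n} = D_{n}(d)$ for infinitely many $n$.
\item $Z_{0}$ is a topological manifold, each of its components $\Omega$ contains a point $x$ with $e_{0}(x) = \dim \Omega$, and $Z_{n}$ is locally equidimensional for infinitely many $n$.
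\end{enumerate}
If $\I$ is locally finitely generated, they are also equivalent to:
\begin{enumerate}[(i)] \setcounter{enumi}{4}
\item For each $x \in Z_{0}$, every $v \in T_{x}Z$ is the value at $x$ of a germ of a vector field $X$ satisfying $X(\I_{x}) \subseteq \I_{x}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\I = \J_{\cP}$ is regular. Then $(i)$ holds by (T3). One has $Z_{n} = \cP(\Lambda_{n})$, which gives $(iii)$ and $(iv)$. In a local model, the vector fields $\partial_{A}$ preserve the ideal generated by the $y^{K}$, which gives $(v)$. We now show that each condition implies $(ii)$, using Proposition \ref{tvrz_clean}.
\begin{enumerate}[(a)]
\item \textbf{Zero loci are clean}: Let $\iota: \cP \rightarrow \Y$ be a zero locus. The universal property for $\G_{0}$ shows that $\ul{\iota}$ is a bijection onto $Z_{0}$. Fix $j \in \Z$ and a non-constant monomial of degree $j$ in some $\Lambda_{n}$. For $j = 0$, one can take $\theta_{1}\eta_{1}$.

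If $v \in (T_{p}\cP)_{-j}$ and $(T_{p}\iota)(v) = 0$, then $\iota \circ [p,v] = \iota \circ [p,0]$. Uniqueness of the factorization gives $v = 0$. As $j$ was arbitrary, $\iota$ is an immersion. Next, let $x = \ul{\iota}(p)$ and $v' \in (T_{x}Z)_{-j}$. Then $[x,v']$ is a solution, so it equals $\iota \circ \beta$ for some $\beta$ with base point $p$. By Lemma \ref{lem_tangent}, $v'$ is in the image of $T_{p}\iota$. Hence $\iota$ is clean.

\item \textbf{The dimension criterion}: Assume $(iii)$. Fix $x \in \Omega$ and a local model at $x$ with $Z_{0} \cap U \subseteq \Omega$. By (\ref{eq_localdim}) and Lemma \ref{lem_binomial}, one has $D_{n}(d) = D_{n}(e(x)) = \dim \W(\Lambda_{n})$ for all $n$.

Let $x' \in Z_{0} \cap U$, and let $n$ be one of the infinitely many numbers with $\dim_{x'} Z_{n} = D_{n}(d)$. By (T4), every neighborhood of $x'$ in $Z_{n}$ contains a non-empty open subset of $W \times V_{n}$. If $x''$ lies in the projection of this subset to $W$, the algebraic set $Z_{n,x''}$ has an interior point, so it is all of $V_{n}$. There are such points $x''$ arbitrarily close to $x'$, and $Z_{n}$ is closed. Hence $Z_{n,x'} = V_{n}$. By Lemma \ref{lem_detect}, all germs in $\K_{x'}$ are flat.

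We have also seen that $Z_{0} \cap U$ has an interior point in $W$, so $\dim \Omega = \dim W$. By the invariance of domain, $Z_{0} \cap U$ is open in $W$. Sections of $\K$ are flat at all points of this neighborhood of $x$, so they vanish there by (T1).

\item \textbf{The equidimensionality criterion}: Assume $(iv)$. Fix any $x \in \Omega$ and a local model at $x$ with $Z_{0} \cap U \subseteq \Omega$. By Lemma \ref{lem_scaling}, the part of $Z_{n}$ over $\Omega$ is connected. Thus (\ref{eq_localdim}) shows that for infinitely many $n$, all $a \in Z_{n}$ over $U$ satisfy
\begin{equation} \label{eq_equidim}
\dim_{a} Z_{n} = \dim_{x} Z_{n} = \dim \W(\Lambda_{n}) - O(\rho_{2}^{\,2n}).
\end{equation}
We claim that for all $x' \in Z_{0} \cap U$, $m \geq 0$ and all indices $A$, one has
\begin{equation} \label{eq_claim}
(\partial_{A}f)(a) = 0 \quad \text{whenever } f \in \K_{x'} \text{ and } a \in Z_{m,x'}.
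\end{equation}
Suppose that $c := (\partial_{A}f)(a) \in \Lambda_{m}$ is non-zero. View $a$ as a point of $Z_{n}$ for $n > m$, and $f$ as a smooth map on a neighborhood of $a$ in $\W(\Lambda_{n})$. By (\ref{eq_differential}), its differential sends $b$, placed in the $A$-th component, to $b \cdot c$. This is injective on those $b$ which involve only generators outside of $\Lambda_{m}$. The rank of the differential is therefore at least
\[
R_{n} := \binom{2n-2m}{n-m+|w^{A}|}.
\]
Near $a$, the space $Z_{n}$ thus lies in a submanifold of $\W(\Lambda_{n})$ of codimension $R_{n}$. But $R_{n}$ grows as a positive multiple of $4^{n}/\sqrt{n}$. This contradicts (\ref{eq_equidim}) and proves the claim.

Now let $a \in \W(\Lambda_{n})$ be any point over $x' \in Z_{0} \cap U$. One has $a_{<1} = x' \in Z_{n}$. If $a_{<i} \in Z_{n}$, then $a_{<i+1} \in Z_{n}$ by (\ref{eq_triangular}) and (\ref{eq_claim}). Hence $a \in Z_{n}$. By Lemma \ref{lem_detect}, all germs in $\K_{x'}$ are flat.

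In particular, $e(x') = e(x)$. As $x$ was arbitrary, $e_{0}$ is constant on $\Omega$, and so $\dim W = \dim \Omega$. As in (b), the invariance of domain and (T1) show that $\K$ vanishes near $x$.

\item \textbf{The vector field criterion}: Assume $(v)$ and fix a local model at $x$. If $X$ preserves $\I_{x}$ and $g \in \I_{x}$, then
\[
\sum_{A} X(w^{A}) \, \partial_{A}g = X(g) - \sum_{K} X(y^{K}) \frac{\partial g}{\partial y^{K}} \in \I_{x}.
\]
Hence the vector field $\sum_{A} X(w^{A})|_{\W} \, \partial_{A}$ preserves $\K_{x}$. The germs of vector fields on $\W$ preserving $\K_{x}$ thus form a submodule whose values at $x$ span $T_{x}\W$. By Nakayama's lemma, it contains all $\partial_{A}$.

On a small cube around $x$, $\K$ therefore has generators $f_{1},\dots,f_{r}$ satisfying relations $\partial_{A} f_{s} = \sum_{t} h_{As}^{t} f_{t}$. Take the bodies of the relations with $|w^{A}| = 0$. Along each segment starting at $x$, the bodies $\ul{f_{s}}$ solve a homogeneous linear system of ordinary differential equations with zero initial values. So they vanish on the cube, and every section of $\K$ has zero body there. The same holds for its iterated derivatives, which are again sections of $\K$. Each coefficient of a formal power series is a non-zero multiple of the body of such a derivative. Hence $\K$ vanishes on the cube. \qedhere
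\end{enumerate}
\end{proof}

\subsection{Fiber products and intersections}
\begin{theorem}[\textbf{Fiber product theorem}] \label{thm_fiber}
Let $\phi: \cN \rightarrow \M$ and $\psi: \cS \rightarrow \M$ be arbitrary graded smooth maps, and let $Z_{n} = \cN(\Lambda_{n}) \times_{\M(\Lambda_{n})} \cS(\Lambda_{n})$.
\begin{enumerate}[(i)]
\item A pullback of $\phi$ and $\psi$ exists in $\gMan$, iff they intersect cleanly, iff $\I_{\phi,\psi}$ satisfies any one of the conditions $(iii)$--$(v)$ of Theorem \ref{thm_main}.
\item If it exists, it is a closed embedded submanifold of $\cN \times \cS$ over the set $N \times_{M} S$, and its tangent spaces are given by (\ref{eq_tangent}).
\item Suppose that $\ul{\phi}$ and $\ul{\psi}$ are real analytic for some real analytic structures on the smooth manifolds $N$, $S$ and $M$. Then the pullback exists, iff $Z_{n}$ is locally equidimensional for infinitely many $n$.
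\end{enumerate}
\end{theorem}
\begin{proof}
The first two claims follow from Example \ref{ex_ideal}, Proposition \ref{tvrz_clean} and Theorem \ref{thm_main}. In $(iii)$, only the sufficiency needs a proof.

Let $x \in Z_{0}$. Choose the coordinates $u^{K}$ in (\ref{eq_generators}) with analytic bodies, and choose the functions $y^{K}$ of a local model among the $F^{K}$. Then $W$ is an analytic submanifold. Since $Z_{n,x}$ is connected, (\ref{eq_equidim}) holds for $a \in Z_{n,x}$ with no assumption on $Z_{0}$. The argument following (\ref{eq_equidim}), applied only to $x' = x$, shows that all germs in $\K_{x}$ are flat.

The bodies of the $F^{K}$ are thus analytic functions on $W$ which are flat at $x$, so they vanish near $x$. Hence $Z_{0}$ coincides near $x$ with the manifold $W$ of dimension $e_{0}(x)$. This verifies the condition $(iv)$ of Theorem \ref{thm_main}.
\end{proof}

Transversality says that the functions (\ref{eq_generators}) have independent differentials on $Z_{0}$, so the transversal case of \cite{Vys} is included. The theorem also settles the remarks in \cite[Subsections 7.5 and 7.6]{Vys}, which allow the tangent space of an inverse image or a fiber product to be smaller than the expected one. This never happens. In particular, submanifolds which intersect well always intersect cleanly.

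\begin{example}
Let $t$ and $\xi$ be coordinates of degrees $0$ and $1$. The map $(t,\xi) \mapsto (t,t\xi)$ is not transversal to the origin, and its rank is not constant near it. Its level set exists, since $t$ and $t\xi$ generate a regular ideal.
\end{example}

\begin{example}
Let a graded Lie group act on $\M$, and consider the fiber over $m \in M$ of the orbit map of $m$. Each $Z_{n}$ is a closed subgroup of an ordinary Lie group, hence a manifold. The dimension of the ordinary stabilizer $Z_{0}$ is the value of $e_{0}$ at the unit. The condition $(iv)$ of Theorem \ref{thm_main} thus produces the graded stabilizer without any graded computation.
\end{example}

\begin{rem} \label{rem_pure}
One may prefer graded manifolds to have a single graded dimension. The necessity proof uses only the test objects $\G_{n}$, so it is not affected. One then has to add the requirement that $e(x)$ does not depend on $x$ to each of the conditions $(ii)$--$(v)$, and to the criterion in Theorem \ref{thm_fiber}-$(iii)$.
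\end{rem}

\subsection{Sharpness of the conditions}
\begin{example}
On $\Y = \R$, let $\I$ be generated by $e^{-1/t^{2}}$. Then $Z_{0} = \{0\}$ and $Z_{n} = V_{n}$ is a vector space of dimension $\binom{2n}{n} - 1$, but $\I$ is not regular. So the condition $(iii)$ does not tolerate even an error of $1$. Moreover, the equality $e_{0}(x) = \dim \Omega$ cannot be dropped from $(iv)$, nor the analyticity from Theorem \ref{thm_fiber}-$(iii)$.
\end{example}

\begin{example} \label{ex_halfline}
On $\Y = \R$, let $\I$ be generated by a smooth function $f$ whose zero set is $[0,\infty)$. Then $Z_{n} = [0,\infty) \times V_{n}$ has the dimension of $\Y(\Lambda_{n})$ at every point. Hence one has to assume in $(iii)$ and $(iv)$ that $Z_{0}$ is a manifold.
\end{example}

\begin{example}
On $\Y = \R[2] \times \R[-2]$ with coordinates $u$ and $v$, let $\I$ be generated by $(uv)^{\ell}$, where $\ell \geq 1$. It is not regular, but $Z_{n} = \Y(\Lambda_{n})$ for all $n < 2\ell$. So no finite set of values of $n$ suffices, even for a fixed $\Y$.
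\end{example}

\begin{example}
The functions on $\R$ which are flat at $0$ form a sheaf of ideals preserved by $\partial / \partial t$. It is not regular, so the finite generation is needed for $(v)$.
\end{example}

\section{General limits and restricted degrees} \label{sec_limits}
\subsection{Arbitrary small diagrams}
By Example \ref{ex_ideal}, Theorem \ref{thm_main} decides the existence of the limit of any diagram with finitely many objects. For a general diagram, one more condition appears.

\begin{theorem}[\textbf{Limit theorem}] \label{thm_limits}
Let $(\lambda_{i}: \cL \rightarrow \D_{i})_{i}$ be a cone over a small diagram in $\gMan$. It is a limit cone, if and only if it has the following properties:
\begin{enumerate}[(i)]
\item The map of sets $L \rightarrow \lim_{i} D_{i}$ is a bijection.
\item For each $p \in L$, the map $T_{p}\cL \rightarrow \lim_{i} T_{\ul{\lambda_{i}}(p)} \D_{i}$ is an isomorphism of graded vector spaces.
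\item Every map $\gamma: \R \rightarrow L$, such that all $\ul{\lambda_{i}} \circ \gamma$ are smooth, is continuous.
\end{enumerate}
If the diagram has finitely many objects, $(iii)$ can be omitted.
\end{theorem}
\begin{proof}
Suppose that the cone is a limit. Testing it with a point and with $\R$ gives $(i)$ and $(iii)$. The map in $(ii)$ is injective by the argument in part (a) of the proof of Theorem \ref{thm_main}. As $T_{p}\cL$ is finite-dimensional, there is a finite set $J$ of objects such that
\[
\lambda_{J} := (\lambda_{i})_{i \in J}: \cL \rightarrow \D_{J} := \prod_{i \in J} \D_{i}
\]
is an immersion at $p$. A compatible family $(v_{i})$ of tangent vectors defines the cone $([\ul{\lambda_{i}}(p),v_{i}])_{i}$. It comes from a $\Lambda_{n}$-point $\beta$ of $\cL$ over $p$. The proof of Lemma \ref{lem_tangent}, applied to $\lambda_{J}$, shows that $\beta = [p,v]$. Hence $(T_{p}\lambda_{i})(v) = v_{i}$ for all $i$.

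For finitely many objects, $(i)$ and $(ii)$ say that the cone is a clean solution, and Proposition \ref{tvrz_clean} applies. The sufficiency in general is proved in Appendix \ref{ap_limits}.
\end{proof}

\begin{example}
Consider the tower $\R \leftarrow \R \leftarrow \cdots$ in which all maps are $t \mapsto t^{3}$. Let $L$ be the disjoint union of $\R - \{0\}$ and an isolated point $0$, and let $\lambda_{i}(t) := t^{1/3^{i}}$. This cone has the properties $(i)$ and $(ii)$. The curve $\gamma(s) = e^{-1/s^{2}}$ violates $(iii)$.
\end{example}

The dimension criterion does not extend to infinite diagrams.

\begin{example} \label{ex_infinite}
Let $g_{i}(w) := \exp(-3^{-i}/w)$ for $w > 0$ and $g_{i}(w) := 0$ otherwise. Let $f$ be as in Example \ref{ex_halfline}. Consider the equations
\[
f(w) = 0, \qquad y_{i}^{2} = g_{i}(w)^{2}, \qquad y_{i} = y_{i+1}^{3} \qquad (i \geq 0)
\]
for unknowns of degree zero. Each of them involves finitely many unknowns, so their solutions are the cones over a countable diagram.

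In a $\Lambda_{n}$-solution whose $w$ has zero constant term, all $y_{i}$ are nilpotent, hence zero by the last equation. All $\Lambda_{n}$-solutions are therefore given by $w = z^{2} + \nu$ and $y_{i} = \operatorname{sgn}(z) g_{i}(w)$, where $z \in \R$ and $\nu \in (\Lambda_{n})_{0}$ is nilpotent. As $g_{i}$ is flat at $0$, this is a homeomorphism of $\R(\Lambda_{n})$ onto the space of solutions with the product topology.

Yet there is no limit. At each real solution, $\mathrm{d}w$ identifies the solutions of the linearized equations with $\R$. By Theorem \ref{thm_limits}, $w$ would be a local diffeomorphism from the limit to $\R$. This is impossible, since its image is $[0,\infty)$.
\end{example}

\subsection{Restricted sets of degrees}
For $\Delta \subseteq \Z - \{0\}$, let $\gMan_{\Delta}$ be the full subcategory of graded manifolds whose coordinates have degrees in $\Delta \cup \{0\}$. It is closed under products and submanifolds, so clean intersections are pullbacks in it. The converse depends on $\Delta$.

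\begin{tvrz}
All pullbacks existing in $\gMan_{\Delta}$ are clean, if and only if $\Delta$ contains an odd number and numbers of both signs.
\end{tvrz}
\begin{proof}
Suppose that the condition holds. Choose an odd $a \in \Delta$ and $b \in \Delta$ of the opposite sign. Let $\mu_{0}$ be the product of $|b|$ distinct variables of degree $a$ and $|a|$ distinct variables of degree $b$. It is non-zero, it has degree zero, and $\mu_{0}^{2} = 0$. Multiplying it by a new variable, we get a non-zero function with zero square in any degree $j \in \Delta$. These functions live on objects of $\gMan_{\Delta}$ over a point. They can replace $\mu$ in Lemma \ref{lem_tangent} and in part (a) of the proof of Theorem \ref{thm_main}.

Suppose that the condition fails. If all elements of $\Delta$ have one sign, functions of degree zero are ordinary smooth functions. If all are even, functions are locally commutative power series with smooth coefficients. In both cases, $f^{2} = 0$ implies $f = 0$ in degree zero. The point is then a pullback in $\gMan_{\Delta}$ of the map $t \mapsto t^{2}$ and the origin of $\R$, and it is not clean.
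\end{proof}

The most important excluded case is that of \textbf{$N$-manifolds}, where $\Delta = \{1,2,\dots\}$. Here the failure comes entirely from ordinary manifolds. Functions of degree zero on an $N$-manifold $\Y$ are functions on $Y$, so there is a canonical submersion $\Y \rightarrow Y$.

\begin{tvrz}
Let $\phi$ and $\psi$ be maps of $N$-manifolds and let $\Y = \cN \times \cS$. They have a pullback among $N$-manifolds, iff $\ul{\phi}$ and $\ul{\psi}$ have a pullback $P$ among ordinary manifolds, and the pullback of $\I_{\phi,\psi}$ generates a regular sheaf of ideals $\I'$ on $\Y' := P \times_{Y} \Y$.
\end{tvrz}
\begin{proof}
If a pullback $\cL$ exists, testing it with ordinary manifolds shows that $L$ is a pullback of $\ul{\phi}$ and $\ul{\psi}$. So we may assume that $P$ exists. Then $\Y'$ exists by transversality. A map from an $N$-manifold to an ordinary manifold is the same as its underlying map. Hence the solutions of $\I_{\phi,\psi}$ and of $\I'$ defined on $N$-manifolds correspond bijectively. This proves the sufficiency.

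Conversely, a pullback $\cL$ gives a solution $\iota: \cL \rightarrow \Y'$ whose underlying map is a diffeomorphism. Thus $T_{p}\iota$ is an isomorphism in degree zero. In degrees $-j < 0$, part (a) of the proof of Theorem \ref{thm_main} applies with the function $\mu = \theta_{1} \cdots \theta_{j}$ on $\R^{j}[1]$. So $\iota$ is clean and $\I'$ is regular.
\end{proof}

\section*{Closing remarks, outlook}
\addcontentsline{toc}{section}{Closing remarks, outlook}
The existence problem in $\gMan$ is now solved for fiber products, and for all diagrams with finitely many objects. For infinite diagrams, Theorem \ref{thm_limits} recognizes whether a given cone is a limit, but it does not construct one. Example \ref{ex_infinite} shows that the homeomorphism types of the spaces of Grassmann solutions cannot decide this case.

We have not described the non-clean pullbacks of ordinary manifolds or of manifolds with only even coordinates. That question includes the description of the non-immersive maps discovered in \cite{Jor}, and our test objects are not available there.

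\appendix
\section{Proofs of two statements}
\subsection{The lower bound on the defect} \label{ap_lower}
We use the following result. It is \cite[Proposition 3.1]{LS} for vectors with entries in $\{0,1\}$ and $k+1$ colors. The constant $\Gamma_{2,k+1} = \min_{0 < \gamma < 1} (1+\gamma)\gamma^{-1/(k+1)}$ of that paper is attained at $\gamma = 1/k$, and it equals $\rho_{k}$.

\begin{tvrz}[\textbf{Lov\'asz--Sauermann}] \label{tvrz_LS}
Fix $k \geq 2$. For large $q$ divisible by $k+1$, there are $\ell \geq \rho_{k}^{\,q - O(\sqrt{q})}$ and subsets $E_{i,\alpha} \subseteq \{1,\dots,q\}$ of size $q/(k+1)$, indexed by $1 \leq i \leq k+1$ and $1 \leq \alpha \leq \ell$, with the following property. The sets $E_{1,\alpha_{1}}, \dots, E_{k+1,\alpha_{k+1}}$ form a partition of $\{1,\dots,q\}$, iff $\alpha_{1} = \dots = \alpha_{k+1}$.
\end{tvrz}

\begin{proof}[Proof of the lower bound in (\ref{eq_defect})]
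Choose $f \in \K_{x}$ of order $k$ and apply Lemma \ref{lem_detect} to it. Let $q$ be the largest multiple of $k+1$ not exceeding $n-m$. For $E \subseteq \{1,\dots,q\}$, let $\theta^{E}$ and $\eta^{E}$ be the ordered products of the generators $\theta_{m+s}$ and $\eta_{m+s}$ over $s \in E$. For a complex $\ell \times \ell$ matrix $t$, define elements of degree zero by
\[
c_{i} := \sum_{\alpha,\beta} t_{\alpha \beta} \, \theta^{E_{i,\alpha}} \eta^{E_{i,\beta}}, \qquad 1 \leq i \leq k.
\]
Let $E'_{\alpha}$ be the complement of $E_{k+1,\alpha}$. By Proposition \ref{tvrz_LS}, the coefficient of $\theta^{E'_{\alpha}} \eta^{E'_{\beta}}$ in $c_{1} \cdots c_{k}$ is $\pm t_{\alpha \beta}^{k}$. The $c_{i}$ involve no generators of $\Lambda_{m}$. Hence the tuple $a(t)$ defined by (\ref{eq_detect}) satisfies $f(a(t)) \neq 0$ whenever $t \neq 0$.

The map $t \mapsto a(t)$ is linear. Its image is thus a subspace of $V_{n} \otimes \mathbb{C}$ of dimension $\ell^{2}$, which meets the complex algebraic set $H := \{ a \; | \; f(a) = 0 \}$ only at the origin.

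The connected group $\mathbb{C}^{\ast}$ acts on $H$ by rescaling the generators. It preserves each irreducible component, so each of them contains the origin. By the affine dimension theorem, each component has complex dimension at most $\dim V_{n} - \ell^{2}$. The real points of $H$ are then a finite union of semialgebraic cells of at most this real dimension, and they include $Z_{n,x}$. By (T4), we conclude that $\delta_{n}(x) \geq \ell^{2} \geq \rho_{k}^{\,2n - O(\sqrt{n})}$.
\end{proof}

\subsection{Limit cones} \label{ap_limits}
\begin{proof}[Proof of the sufficiency in Theorem \ref{thm_limits}]
Let $(\alpha_{i}: \Q \rightarrow \D_{i})_{i}$ be any cone.
\begin{enumerate}[(a)]
\item \textbf{The underlying map}: By $(i)$, there is a unique map $g: Q \rightarrow L$ with $\ul{\lambda_{i}} \circ g = \ul{\alpha_{i}}$ for all $i$. By $(iii)$, $g \circ c$ is continuous for each smooth curve $c$ in $Q$. Every convergent sequence in $Q$ has a subsequence of the form $(c(1/s))_{s \geq 1}$ for such a curve, with $c(0)$ its limit \cite[Lemma 2.8]{KM}. Hence $g$ is continuous.

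\item \textbf{The local candidate}: Let $q \in Q$. By $(ii)$, $\lambda_{J}$ is an immersion at $g(q)$ for some finite $J$. By (T2), its restriction to a neighborhood $V$ of $g(q)$ has a left inverse $r$, defined on an open subset of $D_{J}$. On the open set $Q' := g^{-1}(V)$, define $\beta := r \circ \alpha_{J}$. Its underlying map is $g$.

Any factorization $\beta'$ of the cone over an open subset of $Q'$ has the underlying map $g$, so $\beta' = r \circ \lambda_{J} \circ \beta' = \beta$ there. Factorizations are thus locally unique, and local ones glue. It remains to prove that $\alpha'_{i} := \lambda_{i} \circ \beta$ equals $\alpha_{i}$ on $Q'$ for all $i$.

\item \textbf{Comparing Taylor series}: Fix $q' \in Q'$ and write $\fm := \fm_{q'}$. We show by induction on $s$ that $\alpha_{i}^{\ast}(f) - \alpha'^{\ast}_{i}(f) \in \fm^{s}$ for all $i$ and all germs $f$ at $\ul{\alpha_{i}}(q')$. For $s = 1$, this holds since the underlying maps agree.

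Assume the claim for $s$. It then holds for $\alpha_{J}$ and $\alpha'_{J}$ as well, since by the Hadamard lemma it can be checked on coordinates. Let $\omega$ be a homogeneous linear functional on $\fm^{s} / \fm^{s+1}$. The formula
\[
v_{i}(f) := \omega\big( \alpha_{i}^{\ast}(f) - \alpha'^{\ast}_{i}(f) \big)
\]
satisfies the Leibniz rule, so it defines a tangent vector to $\D_{i}$. These vectors are compatible, because both $(\alpha_{i})$ and $(\alpha'_{i})$ are cones. By $(ii)$, there is $v \in T_{g(q')}\cL$ with $v_{i} = (T\lambda_{i})(v)$ for all $i$.

The same formula for $\alpha_{J}$ and $\alpha'_{J}$ gives the vector $v_{J} = (v_{i})_{i \in J} = (T\lambda_{J})(v)$. Hence $v = (Tr)(v_{J})$. This vector is zero, since $r \circ \alpha_{J} = \beta = r \circ \alpha'_{J}$. So all $v_{i}$ vanish. As $\omega$ was arbitrary, the claim holds for $s+1$.

For every function $f$ on an open subset of $D_{i}$, the difference $\alpha_{i}^{\ast}(f) - \alpha'^{\ast}_{i}(f)$ is thus flat at all points of $Q'$ where it is defined. By (T1), it is zero. \qedhere
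\end{enumerate}
\end{proof}
\end{document}
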